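\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Phat}{\hat{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{Non-collapse for every learner: Black-box bounds for recursive distribution estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generative model that is retrained on data containing its own output has to learn from an unlabeled mixture of real and synthetic samples. For a finite alphabet, Kanabar and Gastpar found that in most regimes, batches of sizes $n_i$ with real fractions $\alpha_i$ are together worth $N_t=\sum_{i\le t}n_i\alpha_i^2$ clean samples. They conjectured that this dependence persists for restricted classes of distributions.

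We show that this exchange rate is available to every learning algorithm. Any algorithm, on any sample space, can be converted into a self-consuming procedure whose KL risk at stage $t$ is at most $1+\delta$ times the algorithm's own regularized learning curve at a constant multiple of $N_t$. The bound holds separately at each true distribution. It assumes nothing about the algorithm or the distribution, and only that $N_t$ grows by a bounded factor per stage. Conversely, any self-consuming procedure whose estimates dominate a fixed multiple of the truth can be converted into an algorithm that matches its risk with $O(N_t)$ clean samples. These reductions prove the conjecture for all classes and estimates with bounded likelihood ratios, under every schedule. We also determine the optimal rates for H\"older densities when the estimates are unrestricted, and show that a constant real fraction need not be known.
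\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{method} for learning distributions is judged by its learning curve, the expected loss as a function of the number of i.i.d.\ samples. For classical estimators this curve is supplied by a theorem. For large generative models it is measured, and is called a scaling law \cite{hoffmann}. In both cases it presupposes clean data. Once a model is released, however, its samples enter the data on which its successor is trained, and successive models can deteriorate \cite{shumailov,alemohammad}.

Kanabar and Gastpar \cite{KG} gave this problem a minimax formulation. Batch $t$ has $n_t$ samples. Each is real with probability $\alpha_t$ and is otherwise drawn from the latest estimate. For the full simplex on a finite alphabet, they showed that the effective sample size is
\begin{equation}\label{eq:N}
N_t=\sum_{i=0}^t n_i\alpha_i^2
\end{equation}
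as long as $\alpha_t$ does not vanish too quickly. Their estimator is linear in the empirical frequencies. As they point out, their results do not reach practical models, which work on huge alphabets and succeed by exploiting structure. They conjecture that restricting the class of distributions leaves the role of $n_t$ and $\alpha_t$ unchanged.

For a general learner there is no formula to analyze, and often no known minimax rate. We therefore ask for a reduction. Given only the learning curve of an algorithm on clean data, what can be achieved inside the loop?

\subsection{Contributions}
Our main result, Theorem~\ref{thm:upper}, states that every learning curve can be reproduced inside the loop, with the sample size replaced by a constant multiple of $N_t$. For KL loss the leading constant is $1+\delta$, and for squared Hellinger loss it is absolute. The guarantee is pointwise in the true distribution. It therefore carries over minimax rates, adaptive rates and bounds under misspecification at the same time.

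Theorem~\ref{thm:lower} is a reduction in the opposite direction, for procedures whose estimates are at least a fixed multiple of the truth. Theorem~\ref{thm:class} deduces the conjecture of \cite{KG} for arbitrary classes with bounded likelihood ratios. Theorem~\ref{thm:mask} treats estimates that deliberately underweight part of the space, and gives matching bounds for H\"older densities. Theorem~\ref{thm:unknown} removes the need to know a constant mixing probability. Table~\ref{tab} lists these results.

\begin{table}[h]
\centering
\caption{The value of self-consumed data, in clean samples and up to constants}
\label{tab}
\def\arraystretch{1.4}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Setting} & \textbf{Losses} & \textbf{Schedules} & \textbf{Effective sample size}\\
\hline
Any procedure that covers the truth & $D,H^2,\ell_1,\ell_2^2$ & all & at most $N_t$ (Theorem~\ref{thm:lower})\\
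\hline
Any algorithm and any distribution & $D,H^2$ & bounded growth & at least $N_t$ (Theorem~\ref{thm:upper})\\
\hline
Bounded likelihood ratios & $D,H^2,\ell_1,\ell_2^2$ & all & $N_t$ (Theorem~\ref{thm:class})\\
\hline
H\"older class, unrestricted estimates & $D,H^2$ & bounded growth & $N_t^\epsilon$ of \eqref{eq:Neps} (Theorem~\ref{thm:mask})\\
\hline
Any algorithm, unknown $\alpha$ & $D,H^2$ & constant & at least $\alpha^2nt$, with a remainder (Theorem~\ref{thm:unknown})\\
\hline
\end{tabular}
\end{table}

\subsection{Related work}
The closest works are \cite{KG} and its sequel \cite{KG2}, both for finite alphabets. The sequel studies watermarks and introduces masking, in which a degenerate estimate is occasionally released to expose real samples. Amin et al.\ \cite{amin} use a related device for PAC learning of VC classes, and also treat mean estimation. The exploratory releases in Theorems~\ref{thm:mask} and~\ref{thm:unknown} build on these ideas. Theorems~\ref{thm:lower}--\ref{thm:class} do not use them.

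Another line of work analyzes training that ignores the contamination. Dohmatob et al.\ \cite{dohmatob} show that it can change scaling laws. Accumulating data stabilizes linear models and exponential families \cite{gerstgrasser,dey}. Barzilai and Shamir \cite{barzilai} prove stability of maximum likelihood under regularity assumptions, and exhibit collapse without them. Bakshi and Chakraborty \cite{bakshi} give conditions on the schedule under which refitting improves. The most general positive result we know is that of Wang, Niu and Li \cite{wang}. For convex classes, convex metrics and a constant real fraction $\alpha$, they show that a learner with clean rate $t^{-\beta}$ converges at rate $t^{-\min\{\beta,\alpha\}}$, up to a logarithm, when retrained on the accumulated data.

Our proofs draw on several known ideas. Debiasing a mixture linearly appears in \cite{KG} and in learning with label noise \cite{natarajan}. We apply it to nonlinear statistics of an entire adaptive sample, and the resulting variance comparison parallels the less noisy ordering of channels \cite{PW,makur}. Decomposing a loss into threshold decisions follows \cite{schervish,langford}. Ben-David et al.\ \cite{bendavid} run a learner on subsets of the data to show that learnability survives additive contamination. We use the same candidates, but pay only a mutual information for choosing among them, and this is what preserves the rate. The aggregation rules are adapted from \cite{YB} and \cite{BB,baraud}.

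\subsection{Does the scaling law survive?}
Suppose that the KL risk of an algorithm on the true distribution, which is its excess cross-entropy, is at most $r_\infty+r_1m^{-\beta}$ with $m$ clean samples, where $0<\beta\le1$. Theorem~\ref{thm:upper} gives the risk bound
\[
(1+\delta)\big(r_\infty+r_1(cN_t)^{-\beta}\big)
\]
at every stage. The approximation error $r_\infty$ therefore does not compound over generations, even when $\alpha_t\to0$. If $\alpha_t$ is bounded below, the exponent $\beta$ is retained however small that bound is. If $\alpha_t\to0$, then $N_t$ falls behind the number of real samples, and Theorem~\ref{thm:lower} shows that every procedure covering the truth pays this price.

\subsection{Notation}
Let $(\Xc,\mu)$ be a $\sigma$-finite measure space. We identify distributions with their $\mu$-densities and write $pF$ for the integral of $F$ under $p$. Logarithms are natural. The letters $c,C$ denote positive constants, which are absolute unless stated otherwise. Our losses have the form $\ell(p,g)=\int\phi(p,g)\,d\mu$, where
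\[
\phi(u,v)=u\log\frac uv-u+v,\qquad(\sqrt u-\sqrt v)^2,\qquad|u-v|,\qquad(u-v)^2
\]
gives $D$, $H^2$, $\ell_1$ and $\ell_2^2$ respectively. They are jointly convex and are defined for every $g\ge0$. For densities, $D$ is the KL divergence and $H^2\le D\le\chi^2$, where $\chi^2(p,g)=\int(p-g)^2/g$. When $\ell_2^2$ is used, $\mu$ is finite and the true and reference densities are square integrable. We set
\[
\kappa_D=\kappa_{\ell_2^2}=1,\qquad\kappa_{H^2}=\kappa_{\ell_1}=2,\qquad c_D=1,\qquad c_{H^2}=76.
\]

\section{Problem Setup}
An estimator returns a density and may use an independent random seed. Its value is jointly measurable in the data, the seed and the point of $\Xc$.

\begin{defn}[Self-consuming procedure \cite{KG}]
A schedule consists of integers $n_t\ge1$ and numbers $\alpha_t\in(0,1]$ with $\alpha_0=1$. Batch $0$ consists of $n_0$ i.i.d.\ samples from $p$. After batch $t$, a \emph{procedure} releases an estimate $\Phat_t$ computed from batches $0,\dots,t$. Given the past, batch $t+1$ consists of $n_{t+1}$ i.i.d.\ samples from $\alpha_{t+1}p+(1-\alpha_{t+1})\Phat_t$. The schedule is known, except in Theorem~\ref{thm:unknown}.
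\end{defn}

\begin{defn}[Learning curve]
An \emph{algorithm} $A$ is an estimator for each sample size $m$. Its learning curve at $p$, and the regularized version of that curve, are
\[
r_A(p,m)=E\,\ell\big(p,A(X_1,\dots,X_m)\big),\qquad
\bar r_A(p,x)=\sup_{m\ge1}\min\Big\{1,\frac mx\Big\}\,r_A(p,m),\quad x>0,
\]
where the $X_i$ are i.i.d.\ from $p$.
\end{defn}

The function $\bar r_A(p,x)$ is nonincreasing in $x$, while $x\,\bar r_A(p,x)$ is nondecreasing. Regularization only discounts non-monotonicity and decay faster than $1/m$. In particular, a bound $r_A(p,m)\le r_\infty+r_1m^{-\beta}$ with $0<\beta\le1$ implies $\bar r_A(p,x)\le r_\infty+r_1x^{-\beta}$.

\begin{defn}[Coverage]
A procedure \emph{$B$-covers} $p$ before stage $t$ if, when the truth is $p$, almost surely $\Phat_i\ge p/B$ for all $i<t$.
\end{defn}

\section{Main Results}
\subsection{Bounds for arbitrary learners}

\begin{theorem}[Lower bound]\label{thm:lower}
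Let $\ell\in\{D,H^2,\ell_1,\ell_2^2\}$, $B\ge1$ and $\delta\in(0,1]$. For every schedule, procedure and stage $t$, there is an algorithm $A$ such that
\[
E\,\ell(p,\Phat_t)\ \ge\ \frac{1}{(1+\delta)\kappa_\ell}\;r_A\Big(p,\big\lceil(9/\delta)^3BN_t\big\rceil\Big)
\]
for every $p$ that the procedure $B$-covers before stage $t$.
\end{theorem}

For the upper bound, fix $K\ge2$ and cap the growth of the effective sample size by setting
\[
M_0=n_0,\qquad M_t=\min\{M_{t-1}+n_t\alpha_t^2,\;KM_{t-1}\}.
\]

\begin{theorem}[Upper bound]\label{thm:upper}
Let $\ell\in\{D,H^2\}$ and $\delta\in(0,1]$. For every algorithm $A$ and every schedule, there is a procedure such that, for every density $p$ and every $t\ge0$,
\[
E\,\ell(p,\Phat_t)\ \le\ (1+\delta)\,c_\ell\;\bar r_A\big(p,\,c\,(\delta/K)^6M_t\big).
\]
If $N_i\le KN_{i-1}$ for all $1\le i\le t$, then $M_t=N_t$.
\end{theorem}

The growth condition allows polynomial and exponential schedules. When $\alpha_t\le1/2$ for $t\ge1$, it follows with $K=2$ from the hypothesis $n_t\alpha_t\le N_t$ of \cite[Theorem 2]{KG}. For every schedule, $M_t\to\infty$ exactly when $N_t\to\infty$. Hence an algorithm whose risk is finite and tends to zero can be kept consistent whenever $\sum_tn_t\alpha_t^2=\infty$.

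Theorems~\ref{thm:lower} and~\ref{thm:upper} are proved in Appendices~\ref{app:lower} and~\ref{app:upper}.

\subsection{Minimax loss of restricted classes}
Fix a density $p_0$ and $b\ge1$, and let $\Bc$ be the set of densities between $p_0/b$ and $bp_0$. For $\Pc\subseteq\Bc$, write
\[
R(m)=\inf_A\sup_{p\in\Pc}r_A(p,m),\qquad
r_t(\Pc)=\inf_{\Phat_t}\sup_{p\in\Pc}E\,\ell(p,\Phat_t).
\]
Here $m=0$ means that no data are used. As in \cite{KG}, the estimators of the earlier stages are held fixed in $r_t(\Pc)$.

\begin{theorem}[Restricted classes]\label{thm:class}
Let $\ell\in\{D,H^2,\ell_1,\ell_2^2\}$, and let $\Pc\subseteq\Bc$ and the schedule be arbitrary. If $\Phat_0,\dots,\Phat_{t-1}$ take values in $\Bc$, then
\[
\frac14\,R\big(\lceil729\,b^2N_t\rceil\big)\ \le\ r_t(\Pc)\ \le\ 9\,R\Big(\Big\lfloor\frac{N_t}{128\,b^2\log(eb)}\Big\rfloor\Big).
\]
A single $\Bc$-valued procedure attains the upper bound at all stages, with $9$ replaced by a constant depending only on $b$.
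\end{theorem}

The schedule thus enters only through $N_t$, and the class only through its i.i.d.\ minimax risk. This is the behavior conjectured in \cite{KG}. The theorem includes the local minimax problem on a multiplicative neighborhood of any $p_0$, and it requires no relation between $N_t$ and the alphabet size. The proof is in Appendix~\ref{app:class}.

\subsection{Estimates that do not cover the truth}
Let $\Xc=[0,1]^d$ with Lebesgue measure. Let $\Hc$ be the class of densities with values in $[1/2,3/2]$ and $s$-H\"older norm at most $2$, and put $\beta=2s/(2s+d)$. The i.i.d.\ minimax risk of $\Hc$ is of order $m^{-\beta}$ under both $D$ and $H^2$ \cite{YB}. For a positive sequence $\epsilon=(\epsilon_t)$, define
\begin{equation}\label{eq:Neps}
N_t^\epsilon=N_t+\sum_{i=1}^t\frac{n_i\alpha_i\epsilon_{i-1}}{\lambda_i},\qquad
\lambda_i=\begin{cases}\log(e/\alpha_i),&\ell=D,\\1,&\ell=H^2.\end{cases}
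\end{equation}

\begin{theorem}[Unrestricted estimates]\label{thm:mask}
Let $\ell\in\{D,H^2\}$.
\begin{enumerate}
\item[(a)] If a procedure satisfies $\sup_{p\in\Hc}E\,\ell(p,\Phat_i)\le\epsilon_i$ for all $i<t$, then
\[
\sup_{p\in\Hc}E\,\ell(p,\Phat_t)\ge c_{s,d}\,(N_t^\epsilon)^{-\beta}.
\]
\item[(b)] Suppose that $\epsilon_t\le1$ and $N_{t+1}^\epsilon\le KN_t^\epsilon$ for all $t$. For every algorithm $A$ and $\Gamma\ge1$, there is a procedure such that, for all densities $p\le\Gamma$ and all $t$,
\[
E\,\ell(p,\Phat_t)\le C_K\big(\bar r_A(p,N_t^\epsilon)+\epsilon_t\big).
\]
\end{enumerate}
\end{theorem}

Under the hypotheses of (b), a sequence $\epsilon$ is therefore achievable on $\Hc$ up to a constant if and only if $\epsilon_t=\Omega((N_t^\epsilon)^{-\beta})$. The proof is in Appendix~\ref{app:mask}.

\subsection{An unknown mixing probability}

\begin{theorem}[Unknown $\alpha$]\label{thm:unknown}
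Let $n_t=n$ and $\alpha_t=\alpha$ for $t\ge1$. For every algorithm $A$, $\ell\in\{D,H^2\}$ and $\delta\in(0,1]$, there is a procedure not depending on $\alpha$ such that, for all $p$ and $\alpha$,
\[
E\,\ell(p,\Phat_t)\le(1+\delta)\,c_\ell\;\bar r_A\big(p,\,c\,\delta^6\alpha^2nt\big)+O\Big(\frac{\log^2t}{t}\Big)\qquad(t\to\infty).
\]
The constant in the remainder may depend on everything except $t$.
\end{theorem}

Every clean exponent $\beta<1$ is thus retained without knowing how much of the data is synthetic. The proof is in Appendix~\ref{app:unknown}.

\section{Discussion}
\subsection{How the reductions work}
A learner usually cannot tell which samples are real, so it cannot extract clean samples from the mixture. It can, however, simulate them with signed weights. If $Y\sim\alpha p+(1-\alpha)q$, the signed measure $\alpha^{-1}(\delta_Y-(1-\alpha)q)$ has mean $p$. When $q$ is at most a multiple of $p$, using this measure inflates variances by a factor of order $\alpha^{-2}$. Erasing all but an $\alpha^2$ fraction of a clean sample has the same effect. Lemma~\ref{lem:moments} extends this comparison to every statistic of the whole sample, in both directions. Lemma~\ref{lem:loss} turns the comparison of two moments into a comparison of risks. These lemmas allow any known synthetic source that depends on the past. Theorems~\ref{thm:lower} and~\ref{thm:class} therefore remain valid when synthetic samples come from a known mixture of all earlier estimates.

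In Theorem~\ref{thm:upper} nothing bounds $q/p$. We simulate samples from $(1-\theta)p+\theta q$ instead, since this density always dominates $\theta q$. The remaining contamination is removed by running $A$ under every labeling of the sample and aggregating the outputs. Paying for the number of labelings would leave a constant error. The actual price is the mutual information between a label and its sample, which is at most $H^2(p,q)$. An update therefore achieves the clean risk plus a small fraction of the previous loss, and these errors sum geometrically.

\subsection{The growth condition}
For KL loss, $M_t$ cannot be replaced by $N_t$ in Theorem~\ref{thm:upper} for all schedules. On a binary alphabet the clean minimax risk is of order $1/m$, yet the following holds.

\begin{claim}
Let $\Xc=\{0,1\}$, $\ell=D$, $\alpha_1=1/2$ and $n_1\ge n_0$. If $\Phat_0$ has worst-case risk at most $C/n_0$, then $\Phat_1$ has worst-case risk at least $c/\sqrt{n_0n_1}$, where $c$ depends only on $C$.
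\end{claim}
\begin{IEEEproof}
Let $v=1/(2n_0)$. Under $\mathrm{Bern}(u)$ with $u\le v$, batch $0$ is all zeros with probability at least $1/2$. Given this event, the law of $\Phat_0$ does not depend on $u$. Apply the risk bound at $u=v$ and Markov's inequality. With conditional probability at least $1/2$, the mass $q_1$ that $\Phat_0$ gives to $1$ satisfies $v\log(v/q_1)-v\le8Cv$. In that case $q_1\ge c_1/n_0$, where $c_1=e^{-8C-1}/2$.

Now compare $\mathrm{Bern}(u)$ with $\mathrm{Bern}(0)$ for $u=\sqrt{c_1/(2n_0n_1)}\le v$. On the event just described, the two laws of batch $1$ have KL divergence at most $n_1u^2/q_1\le1/2$. By Pinsker's inequality, the two joint laws of the data and $\Phat_0$ have common mass at least $1/8$. Since $H^2(\mathrm{Bern}(u),\mathrm{Bern}(0))\ge u$ and $D\ge H^2$, Le Cam's two-point method gives the claim.
\end{IEEEproof}

\subsection{An example with polynomial schedules}
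Let $\alpha_t=(t+1)^{-\gamma}$ and $n_t=\lceil(t+1)^{a+\gamma-1}\rceil$, where $a,\gamma>0$ and $a+\gamma\ge1$. The expected number of real samples by stage $t$ is of order $t^a$. That many clean samples would give risk $t^{-\beta a}$ on $\Hc$.

\begin{claim}
Under $D$ or $H^2$, the supremum of the exponents $z$ for which some procedure has worst-case risk $O(t^{-z})$ on $\Hc$ is
\[
z^*=\max\Big\{\beta(a-\gamma),\ \frac{\beta a}{1+\beta}\Big\}.
\]
\end{claim}
\begin{IEEEproof}
For $\epsilon_t$ of order $(t+1)^{-z}$, we have $N_t^\epsilon=t^{\max\{a-\gamma,\,a-z,\,0\}+o(1)}$, and the ratios $N_{t+1}^\epsilon/N_t^\epsilon$ are bounded. Theorem~\ref{thm:mask}(a) forces $z\le\beta\max\{a-\gamma,a-z,0\}$, which gives $z\le z^*$. Theorem~\ref{thm:mask}(b) with $\epsilon_t=(t+1)^{-z^*}$ gives risk at most $t^{-z^*+o(1)}$.
\end{IEEEproof}

The first exponent is the one given by Theorem~\ref{thm:class}. It cannot be improved by any procedure when $\gamma\le\beta a/(1+\beta)$. For larger $\gamma$ it can, so the coverage hypothesis of Theorem~\ref{thm:lower} cannot be dropped.

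\section{Conclusion and Future Work}
The effective sample size $\sum_in_i\alpha_i^2$ is attainable for every learning algorithm and every distribution on schedules of bounded growth. It is optimal among procedures that cover the truth. Neither a finite alphabet nor a regular or well-specified model is needed.

These results are information-theoretic. The procedure of Theorem~\ref{thm:upper} combines the outputs of $A$ on exponentially many inputs, and its constants are far from practical. Whether an efficient reduction exists is open. We also leave open whether Theorem~\ref{thm:upper} holds for $\ell_1$ loss, and what is achievable when $\alpha_t$ is both unknown and varying.

\appendices
\section{Proof of the Lower Bound}\label{app:lower}
Both reductions rest on the next two lemmas, which are proved in Appendix~\ref{app:aux}. A \emph{transfer} is a map $f\mapsto\tilde f$ from bounded statistics of one experiment to statistics of another. It is given by integration against a bounded signed kernel that does not depend on the true distribution.

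\begin{lemma}\label{lem:moments}
Suppose that, given $Y^{i-1}=(Y_1,\dots,Y_{i-1})$, the sample $Y_i$ has law $\xi_i=a_ip+(1-a_i)q_i$. Here $a_i\in(0,1]$ is known, and the density $q_i$ is a known function of $Y^{i-1}$. Let $Z_1,\dots,Z_n$ be independent, where $Z_i$ is drawn from $p$ with probability $w_i$ and is an erasure symbol $\bot$ otherwise. Let $B\ge1$.
\begin{enumerate}
\item[(a)] Let $\eta\in(0,1]$ and $w_i=\eta^2a_i^2/B$. There is a transfer $f(Z^n)\mapsto\tilde f(Y^n)$ such that $E\tilde f=Ef$ and $\var\tilde f\le\eta^2\var f$, whenever $\xi_i\le Bp$ almost surely for all $i$.
\item[(b)] Let $w_i=\min\{a_i,Ba_i^2\}$. There is a transfer $f(Y^n)\mapsto\tilde f(Z^n)$ such that $E\tilde f=Ef$ and $\var\tilde f\le\var f$, whenever $\xi_i\ge p/B$ almost surely for all $i$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:loss}
Fix $\ell\in\{D,H^2,\ell_1,\ell_2^2\}$, $\eta\in(0,1/4]$, a transfer $f(U)\mapsto\tilde f(V)$ and an estimator $g(U)$. There is an estimator $g'(V)$ with the following property. Under any laws of $U$ and $V$ for which $E\tilde f=Ef$ and $\var\tilde f\le\eta^2\var f$ for all bounded $f$, we have
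\[
E\,\ell(p,g')\le(1+5\eta)\,\kappa_\ell\,E\,\ell(p,g)\qquad\text{for every density }p.
\]
\end{lemma}

The density $p$ in Lemma~\ref{lem:loss} need not be the one that generates the data. Randomized estimators and procedures are handled by conditioning on their seeds.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
List the samples of batches $0,\dots,t$ as $Y^n$. Let $a_i$ and $q_i$ be the mixing probability and the synthetic source of the batch containing $Y_i$. In batch $0$, take any fixed $q_i$. Coverage gives $\xi_i\ge p/B$, so Lemma~\ref{lem:moments}(b) applies, with $\sum_iw_i\le BN_t$.

Let $1/\eta=\lceil8/\delta\rceil\le9/\delta$. Averaging $\tilde f$ over $\eta^{-2}$ independent copies of $Z^n$ gives a transfer that preserves means and multiplies variances by at most $\eta^2$. By Lemma~\ref{lem:loss}, some estimator based on these copies has risk at most $(1+5\eta)\kappa_\ell E\,\ell(p,\Phat_t)$.

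By Markov's inequality, the copies contain at most $m=\lceil(9/\delta)^3BN_t\rceil$ unerased samples with probability at least $1-\eta$. The algorithm $A$ draws an erasure pattern conditioned on this event, fills it from its $m$ clean samples, and applies the estimator. Conditioning multiplies the risk by at most $1/(1-\eta)$. Finally, $(1+5\eta)/(1-\eta)\le1+\delta$.
\end{IEEEproof}

\section{Proof of the Upper Bound}\label{app:upper}
Throughout this appendix, $\ell\in\{D,H^2\}$ and $1/\eta\ge4$ is an integer. Put $b_D=1$ and $b_{H^2}=38$, so that $c_\ell=\kappa_\ell b_\ell$. The following aggregation bound is proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:agg}
Let $(g_s)$ be a finite family of densities and $\pi$ a positive prior on its indices. There is an estimator $g$, based on $n$ i.i.d.\ samples, such that for every sampling density $\bar p$ and every distribution $\nu$ on the indices,
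\[
E\,\ell(\bar p,g)\le b_\ell\sum_s\nu(s)\,\ell(\bar p,g_s)+\frac{288}{n}D(\nu,\pi).
\]
\end{lemma}

\subsection{Removing light contamination}

\begin{lemma}\label{lem:light}
Let $q$ and $\theta\in(0,\eta^2]$ be known, and let $\bar p=(1-\theta)p+\theta q$. There is an estimator $g$, based on $2m+m/\eta^2$ i.i.d.\ samples from $\bar p$, such that for all $p$,
\[
E\,\ell(p,g)\le(1+\eta)\,b_\ell\,r_A(p,m)+C\eta\,\ell(p,q).
\]
If $\theta\in(0,\eta^2]$ is unknown, the same holds with the additional term $C\log(2m+1)/m$.
\end{lemma}
\begin{IEEEproof}
The Cauchy--Schwarz inequality gives $(\sqrt p+\sqrt q)^2\le\bar p/(\theta(1-\theta))$. Hence
\begin{equation}\label{eq:chi}
(1-\theta)\chi^2(p,\bar p)+\theta\chi^2(q,\bar p)=\theta(1-\theta)\int\frac{(p-q)^2}{\bar p}\le H^2(p,q).
\end{equation}
It follows also that $\chi^2(p,\bar p)=\theta^2\int(p-q)^2/\bar p\le2\eta^2H^2(p,q)$.

Call the first $2m$ samples $X^{2m}$. For $s\in\{0,1\}^{2m}$, let $A_s$ be the output of $A$ on the first $m$ samples with $s_i=1$. If there are fewer than $m$ such samples, let $A_s=q$. Apply Lemma~\ref{lem:agg}, with the remaining $m/\eta^2$ samples, to the candidates
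\[
g_s=(1-\eta^2)A_s+\eta^2q.
\]

Let $W\sim\mathrm{Bern}(1-\theta)^{2m}$ record which of the first $2m$ samples came from $p$. Take $\pi$ to be the law of $W$. In the bound, conditionally on $X^{2m}$, take $\nu$ to be the posterior law of $W$. By \eqref{eq:chi},
\[
E\,D(\nu,\pi)=2m\big[(1-\theta)D(p,\bar p)+\theta D(q,\bar p)\big]\le2mH^2(p,q).
\]

Next write $\bar p=(1-\eta^2)p+\eta^2q'$, where $q'$ is a mixture of $p$ and $q$. Joint convexity gives $\ell(\bar p,g_W)\le\ell(p,A_W)+\eta^2\ell(p,q)$. Given $W$, the samples with $W_i=1$ are i.i.d.\ from $p$. By Markov's inequality, there are fewer than $m$ of them with probability at most $2\eta^2$. Thus
\[
E\sum_s\nu(s)\ell(\bar p,g_s)=E\,\ell(\bar p,g_W)\le r_A(p,m)+3\eta^2\ell(p,q).
\]
Since $H^2\le\ell$, Lemma~\ref{lem:agg} yields
\begin{equation}\label{eq:pbar}
E\,\ell(\bar p,g)\le b_\ell\,r_A(p,m)+C\eta^2\ell(p,q).
\end{equation}

To pass from $\bar p$ to $p$, we claim that every density $g$ satisfies
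\begin{equation}\label{eq:triangle}
\ell(p,g)\le(1+\eta)\,\ell(\bar p,g)+(1+1/\eta)\,\chi^2(p,\bar p).
\end{equation}
For $H^2$ this follows from the triangle inequality. For $D$, put $p'=\bar p+(\bar p-p)/\eta$. This is a density because $(1+\eta)(1-\theta)\ge1$. Since $p+\eta p'=(1+\eta)\bar p$,
\[
D(p,g)+\eta D(p',g)=(1+\eta)D(\bar p,g)+D(p,\bar p)+\eta D(p',\bar p).
\]
Drop $\eta D(p',g)$, and use $D\le\chi^2$ and $\chi^2(p',\bar p)=\eta^{-2}\chi^2(p,\bar p)$. This proves \eqref{eq:triangle}. The first assertion follows from \eqref{eq:pbar}, \eqref{eq:triangle} and the bound on $\chi^2(p,\bar p)$.

The estimator uses $\theta$ only through $\pi$. If $\theta$ is unknown, take $\pi(s)=[(2m+1)\binom{2m}{|s|}]^{-1}$ instead, where $|s|=\sum_is_i$. The law of $W$ is at most $(2m+1)\pi$, so $E\,D(\nu,\pi)$ increases by at most $\log(2m+1)$.
\end{IEEEproof}

\subsection{One update and its iteration}

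\begin{proposition}\label{prop:step}
Let $L=8\eta^{-6}$ and $m\ge1$. Let $Y_i\sim a_ip+(1-a_i)q$ be independent, where $q$ and the $a_i$ are known and $\sum_ia_i^2\ge Lm$. There is an estimator $g$ such that, for all $p$,
\begin{equation}\label{eq:step}
E\,\ell(p,g)\le(1+C_0\eta)\,c_\ell\,r_A(p,m)+C_0\eta\,\ell(p,q),
\end{equation}
where $C_0\ge1$ is absolute. If the true mixing probabilities are $\gamma a_i$ for an unknown $\gamma\in[1-\eta^2/2,1]$, the same holds with the additional term $C_0\log(2m+1)/m$.
\end{proposition}
\begin{IEEEproof}
Put $\gamma=1$ in the first case. Independently with probability $\eta^2/2$, replace each $Y_i$ by a fresh draw from $q$. The new samples have laws $\xi_i=a_i\bar p+(1-a_i)q$, where
\[
\bar p=(1-\theta)p+\theta q,\qquad\theta=1-\gamma(1-\eta^2/2)\in[\eta^2/2,\eta^2].
\]
In particular, $\xi_i\le B\bar p$ for $B=2/\eta^2$. Hence Lemma~\ref{lem:moments}(a) applies with $\bar p$ in place of $p$ and $w_i=\eta^4a_i^2/2$.

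In the erasure experiment, the number of unerased samples has mean $\Lambda\ge4m/\eta^2$ and variance at most $\Lambda$. It is below $\Lambda/2$ with probability at most $4/\Lambda\le\eta^2$. On this event, output $q$. Otherwise there are at least $2m+m/\eta^2$ samples from $\bar p$, and we use Lemma~\ref{lem:light}. The resulting estimator satisfies the bound of that lemma with a larger $C$. Transfer it to the samples $Y_i$ by Lemma~\ref{lem:loss}, with the loss measured at $p$. This multiplies the bound by $(1+5\eta)\kappa_\ell$ and proves both assertions.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
Let $1/\eta=\lceil C_0(1+4K)/\delta\rceil$. Put $t_0=0$, and let $t_j$ be the first stage, if any, with $M_{t_j}\ge2M_{t_{j-1}}$. Then
\[
M_{t_j}\le2KM_{t_{j-1}},\qquad\sum_{t_{j-1}<t\le t_j}n_t\alpha_t^2\ge M_{t_j}/2.
\]
The procedure releases one estimate $q_j$ at all stages $t_j\le t<t_{j+1}$. The estimate $q_0$ is the output of $A$ on batch $0$. For $j\ge1$, let $m_j=\lfloor M_{t_j}/(2L)\rfloor$. If $m_j=0$, keep $q_j=q_0$. Otherwise obtain $q_j$ from Proposition~\ref{prop:step}, with $q=q_{j-1}$, $m=m_j$, and the batches $t_{j-1}<t\le t_j$. Given $q_{j-1}$, these samples are independent and have the required laws.

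Write $\bar r=\bar r_A(p,\cdot)$, $x_j=M_{t_j}/(4L)$ and $e_j=E\,\ell(p,q_j)$. We show by induction that $e_j\le(1+\delta)c_\ell\,\bar r(x_j)$. If $j=0$ or $m_j=0$, then $x_j\le n_0$ and $e_j=r_A(p,n_0)\le\bar r(x_j)$. Otherwise $m_j\ge x_j$, so $r_A(p,m_j)\le\bar r(x_j)$. Also $\bar r(x_{j-1})\le2K\bar r(x_j)$, because $x\bar r(x)$ is nondecreasing. By \eqref{eq:step},
\[
e_j\le c_\ell\,\bar r(x_j)\big[1+C_0\eta+2KC_0\eta(1+\delta)\big]\le(1+\delta)c_\ell\,\bar r(x_j).
\]
For $t_j\le t<t_{j+1}$ we have $M_t<2M_{t_j}$. Therefore $x_j\ge M_t/(8L)\ge c(\delta/K)^6M_t$, which completes the proof.
\end{IEEEproof}

\section{Proof of the Bounds for Restricted Classes}\label{app:class}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:class}]
Any two members of $\Bc$ are within a factor $B=b^2$ of each other. The lower bound is therefore Theorem~\ref{thm:lower} with $\delta=1$.

For the upper bound, apply Lemma~\ref{lem:moments}(a) to all samples up to stage $t$, with $\eta=1/4$. The number of unerased samples has mean $\Lambda=N_t/(16b^2)$. Let $m=\lfloor\Lambda/(8\log(eb))\rfloor\le\Lambda/2$. By the Chernoff bound, fewer than $m$ samples are unerased with probability at most $e^{-\Lambda/8}\le b^{-m}$.

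Given an algorithm $A$, run it on the first $m$ unerased samples if they exist, and on $m$ fresh draws from $p_0$ otherwise. Since $p_0\le bp$, the second option has risk at most $b^mr_A(p,m)$. The overall risk is thus at most $2r_A(p,m)$. Lemma~\ref{lem:loss} gives a stage-$t$ estimator with risk at most $\frac94\cdot2\cdot2\,r_A(p,m)$ for every $p\in\Pc$. Take the supremum over $p$ and the infimum over $A$.

For the last assertion, it suffices to map each estimate into $\Bc$ while multiplying its loss by at most a constant $C_b$. First clip the estimate pointwise to $[p_0/b,bp_0]$, which increases none of the losses. For $\ell_2^2$, project onto the closed convex set $\Bc$ in $L^2(\mu)$. On clipped functions, $D$ and $H^2$ are within factors depending on $b$ of the squared distance in $L^2(\mu/p_0)$, so for them project in that space. For $\ell_1$, mix the clipped function with $p_0/b$ or with $bp_0$ so that its mass becomes one. This moves it by exactly its error in mass, which is at most its $\ell_1$ loss.
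\end{IEEEproof}

\section{Proof of the Bounds for Unrestricted Estimates}\label{app:mask}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:mask}(a)]
Split $\Xc$ into $k^d$ equal cubes. Fix a nonzero smooth function $\psi$ supported in the open unit cube, with $\int\psi=0$ and $|\psi|\le1$. Let $\psi_j$ be its copy rescaled to cube $j$. For $\Delta=c_1k^{-s}$ with $c_1=c_1(s,d)$ small, all the densities $p_v=1+\Delta\sum_jv_j\psi_j$, $v\in\{\pm1\}^{k^d}$, belong to $\Hc$. Let $\mathbf P_v$ be the joint law of the seed and batches $0,\dots,t$, and let $v^j$ be $v$ with coordinate $j$ flipped. Assouad's method \cite{tsybakov}, with Pinsker's and Jensen's inequalities, gives
\begin{equation}\label{eq:assouad}
\max_vE_vH^2(p_v,\Phat_t)\ge c_d\,\Delta^2\Bigg(1-\sqrt{\max_vk^{-d}\sum_jD(\mathbf P_v,\mathbf P_{v^j})}\Bigg).
\end{equation}
By the chain rule and $D\le\chi^2$,
\begin{equation}\label{eq:chain}
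\sum_jD(\mathbf P_v,\mathbf P_{v^j})\le8\Delta^2n_0+4\Delta^2\sum_{i=1}^tn_i\alpha_i^2\,E_v\int\frac{d\mu}{\alpha_i/2+(1-\alpha_i)\Phat_{i-1}}.
\end{equation}
We claim that, for $u\in[1/2,3/2]$ and $y\ge0$,
\begin{equation}\label{eq:hole}
\frac1{\alpha_i/2+(1-\alpha_i)y}\le4+\frac{C\,\phi(u,y)}{\alpha_i\lambda_i}.
\end{equation}
If $y\ge1/4$, the left side is at most $4$. Otherwise it is at most $2/z$, where $z=\max\{\alpha_i,y\}$. For $H^2$ we then have $\phi(u,y)\ge c$, which suffices. For $D$ we have $\phi(u,y)\ge c\log(e/y)$, while $\alpha_i\lambda_i\le z\log(e/z)\le z\log(e/y)$. This proves \eqref{eq:hole}.

The right side of \eqref{eq:chain} is therefore at most $C\Delta^2N_t^\epsilon$. Choose $k=\lceil C'(N_t^\epsilon)^{1/(2s+d)}\rceil$, with $C'$ large enough that the square root in \eqref{eq:assouad} is at most $1/2$. Since $\ell\ge H^2$, the result follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:mask}(b)]
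We follow the proof of Theorem~\ref{thm:upper}, with $N_t^\epsilon$ in place of $M_t$. Between two updates the procedure holds a base estimate $q$ and releases perturbations of it.

\emph{The releases.} Consider batch $t$, and write $\alpha=\alpha_t$ and $h=\epsilon_{t-1}/\lambda_t\le1$. If $h\le\alpha$, release $\Phat_{t-1}=q$. Otherwise let $J=\lceil1/h\rceil+1$, so that $h/3\le1/J\le h$. Cut the cube along its first coordinate into finitely many slabs, each of volume and $q$-mass at most $\zeta=\eta2^{-t}/(\Gamma n_t^2)$. Cut each slab into $J$ pieces of equal $q$-mass. Choose one piece uniformly in each slab, independently, and let $G$ be the union of the chosen pieces. Release the density
\[
\Phat_{t-1}=q\cdot\Big(\alpha\one_G+\frac{J-\alpha}{J-1}\one_{G^c}\Big).
\]
Each point lies in $G$ with probability $1/J$, so the mean of this density is $q$. Averaging over $G$ gives $E\,D(p,\Phat_{t-1})\le D(p,q)+h\log(1/\alpha)$. Also $H^2(q,\Phat_{t-1})\le\ell_1(q,\Phat_{t-1})\le2h$. For either loss, the release thus has risk at most $2\ell(p,q)+4\epsilon_{t-1}$.

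\emph{An idealized experiment.} Mark a sample if it lies in $G$. Suppose first that $G$ were redrawn for each sample. A sample would then be marked with probability $\alpha(2-\alpha)/J\ge\alpha h/3$. Given the marks, the marked samples would be independent with law $ap+(1-a)q$, where $a=1/(2-\alpha)\ge1/2$.

Keep the marked samples of perturbed batches and all samples of unperturbed batches. Let $V$ be the sum of their squared mixing probabilities. It is a sum of independent variables in $[0,1]$, and batch $t$ contributes at least $n_t\alpha(\alpha+h)/24$ to its mean. If $N^\epsilon$ has increased by at least $48Lm$ since the last update, then $EV\ge2Lm$. Chebyshev's inequality then shows that $V<Lm$ has probability at most $2/L\le\eta$. On this event keep $q$. Otherwise apply Proposition~\ref{prop:step} conditionally on the marks.

\emph{The actual experiment.} The choices in different slabs are independent. Hence the actual and idealized laws of the samples and their marks agree on the event that no two samples of a perturbed batch share a slab. Under both laws, the complement of this event has probability at most $\sum_tn_t^2\Gamma\zeta\le\eta$. On the complement, keep $q$.

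The update therefore satisfies \eqref{eq:step}, with $C_0+2$ in place of $C_0$ and $48L$ in place of $L$. The induction in the proof of Theorem~\ref{thm:upper}, with $\delta=1$, bounds the risk of the base estimate at stage $t$ by $C\bar r_A(p,c_KN_t^\epsilon)\le C_K\bar r_A(p,N_t^\epsilon)$. Adding the cost of the perturbation completes the proof.
\end{IEEEproof}

\section{Proof of the Bound for an Unknown Mixing Probability}\label{app:unknown}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:unknown}]
We may assume that $\bar r=\bar r_A(p,\cdot)$ is finite. Fix a set $G$ and densities $u_+,u_-$ supported on $G$ and $G^c$ respectively. If no such set exists, there is only one density and nothing to prove. Let $C_1=C_0+2$ and $1/\eta=\lceil5C_1/\delta\rceil$.

Epoch $j\ge0$ consists of the batches $2^j\le t<2^{j+1}$. It has a base estimate $q_j$, where $q_0$ is the output of $A$ on batch $0$. Before each batch of the epoch, independently release one of the probes $(q_j+u_\pm)/2$, each with probability $j^22^{-j}/8$, and release $q_j$ otherwise. A probe has loss at most $\ell(p,q_j)+1$, so probing adds $O(\log^2t/t)$ to the risk.

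The probabilities that a sample falls in $G$ under the two probes differ by $(1-\alpha)/2$. Estimate $\alpha$ from the two empirical frequencies, divide by $1-\eta^2/10$, and truncate at $1$ to obtain $a$. Call the epoch good if $\alpha/a\in[1-\eta^2/2,1]$ and at least half of its batches are unprobed. Each probe is used $j^2/8$ times on average. By the Chernoff and Hoeffding bounds, the epoch is good except with probability $O(e^{-c_1j^2})$, uniformly in $q_j$, where $c_1>0$ depends on $\alpha$ and $\eta$.

Given $q_j$ and the positions of the probes, the unprobed batches are independent of $a$. Apply the second part of Proposition~\ref{prop:step} to them, with $a_i=a$ and $m=\lfloor a^2n2^{j-1}/L\rfloor$, and call the result $g$. Take $g=q_j$ if $a$ is undefined or nonpositive, if $m=0$, or if there are too few samples. Set $q_{j+1}=(1-\eta)g+\eta q_j$. In all cases,
\[
\ell(p,q_{j+1})\le\min\big\{\ell(p,g)+\eta\,\ell(p,q_j),\ \ell(p,q_j)+2\log(1/\eta)\big\}.
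\]
In particular, $e_j=E\,\ell(p,q_j)$ is finite for every $j$.

For large $j$, a good epoch has $m\ge x_j:=\alpha^2n2^j/(4L)$. Use the first bound in the minimum on good epochs and the second otherwise. For all large $j$, this gives
\[
e_{j+1}\le(1+C_1\eta)\,c_\ell\,\bar r(x_j)+C_1\eta\,e_j+O(j2^{-j}).
\]
Since $\bar r(x_{j-1})\le2\bar r(x_j)$ and $C_1\eta\le\delta/5$, iteration yields
\[
e_{j+1}\le\frac{1+\delta/5}{1-2\delta/5}\,c_\ell\,\bar r(x_j)+O(j2^{-j})\le(1+\delta)\,c_\ell\,\bar r(x_j)+O(j2^{-j}).
\]
When $\Phat_t$ is based on $q_{j+1}$, we have $x_j\ge\alpha^2nt/(16L)$. The theorem follows.
\end{IEEEproof}

\section{Proofs of Auxiliary Lemmas}\label{app:aux}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:moments}]
(a) Let $\rho_i=(1-w_i)\delta_\bot+w_ip$ be the law of $Z_i$. Define
\[
T_i=(1-w_i)\delta_\bot+\frac{w_i}{a_i}\big(\delta_{Y_i}-(1-a_i)q_i\big),\qquad
\tilde f=\int f\,d(T_1\otimes\dots\otimes T_n).
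\]
For a bounded function $F$ on $\Xc\cup\{\bot\}$, we have $E[T_iF\mid Y^{i-1}]=\rho_iF$ and
\begin{equation}\label{eq:onevar}
\var(T_iF\mid Y^{i-1})\le\frac{w_i^2}{a_i^2}\,\xi_i\big[(F-pF)^2\big]\le\frac{Bw_i^2}{a_i^2}\var_pF=\eta^2w_i\var_pF\le\eta^2\var_{\rho_i}F.
\end{equation}

We use induction on $n$, the case $n=0$ being trivial. Put $f_0=\int f(\cdot,z)\,\rho_n(dz)$ and $h_z=f(\cdot,z)-f_0$. These are functions of $Z^{n-1}$. Then $\tilde f=T_nF$, where $F(z)=\tilde f_0+\tilde h_z$ is determined by $Y^{n-1}$ and satisfies $\rho_nF=\tilde f_0$. Hence $E\tilde f=E\tilde f_0=Ef$. The induction hypothesis gives $\var\tilde f_0\le\eta^2\var f_0$, and also $E\tilde h_z^2\le Eh_z^2$ because $\eta\le1$. By the law of total variance and \eqref{eq:onevar},
\[
\var\tilde f\le\var\tilde f_0+\eta^2\int E\tilde h_z^2\,\rho_n(dz)\le\eta^2\Big(\var f_0+\int Eh_z^2\,\rho_n(dz)\Big)=\eta^2\var f.
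\]

(b) Given $y^{i-1}$ and $z_i$, define the signed measure
\[
S_i=\begin{cases}q_i,&z_i=\bot,\\ q_i+\dfrac{a_i}{w_i}(\delta_{z_i}-q_i),&z_i\ne\bot.\end{cases}
\]
Fix a history with $\xi_i\ge p/B$. Then $\xi_i\ge\max\{a_i,1/B\}\,p=(a_i^2/w_i)\,p$. For bounded $F$, averaging over $Z_i$ gives $E\,S_iF=\xi_iF$ and
\[
E(S_iF-q_iF)^2=\frac{a_i^2}{w_i}\,p\big[(F-q_iF)^2\big]\le\xi_i\big[(F-q_iF)^2\big].
\]
Since the means agree, $E(S_iF)^2\le\xi_i[F^2]$.

Now set $G_n=f$ and, for $i=n,\dots,1$,
\[
G_{i-1}(y^{i-1},z_i,\dots,z_n)=\int G_i(y^{i-1},y,z_{i+1},\dots,z_n)\,S_i(dy).
\]
Let $\tilde f=G_0(Z^n)$. Evaluate all the $G_i$ on independent sequences $Y^n$ and $Z^n$. Conditioning on $Y^{i-1}$ and $Z_{i+1},\dots,Z_n$, the one-sample bounds give $EG_{i-1}=EG_i$ and $EG_{i-1}^2\le EG_i^2$. Chaining these over $i$ proves (b).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:loss}]
We first transfer binary decisions. Let $\sigma(u)=\min\{1,(u-\eta)_+/(1-2\eta)\}$, so that $1-\sigma(u)=\sigma(1-u)$. Let $f\in\{0,1\}$ have mean $e$. Then $\var\tilde f\le\eta^2e(1-e)$. Since $(y-\eta)_+\le y^2/(4\eta)$ for all real $y$,
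\begin{equation}\label{eq:test}
E\,\sigma(\tilde f)\le\frac{e+E(\tilde f-e-\eta)_+}{1-2\eta}\le\frac{1+\eta/4}{1-2\eta}\,e\le(1+5\eta)\,e.
\end{equation}
The same argument applied to $1-\tilde f$ gives $E[1-\sigma(\tilde f)]\le(1+5\eta)(1-e)$.

Apply this to $f_{x,\tau}=\one\{g(x)>\tau\}$, and define
\[
\hat g(x)=\int_0^\infty\sigma(\tilde f_{x,\tau})\,d\tau.
\]
Fix $x$, and put $u=p(x)$ and $\omega(\tau)=|\partial_\tau\phi(u,\tau)|$. By convexity, $\omega$ is nonincreasing on $(0,u)$ and nondecreasing on $(u,\infty)$. For $h:(0,\infty)\to[0,1]$, let
\[
\Psi(h)=\int_0^u(1-h)\,\omega\,d\tau+\int_u^\infty h\,\omega\,d\tau.
\]
Then $\Psi(\one_{(0,v)})=\phi(u,v)$. We claim that $\Psi(h)\ge\phi(u,v)$ whenever $\int h=v$. If $v\ge u$, then $\int_u^\infty h\ge v-u$, and the monotonicity of $\omega$ gives $\int_u^\infty h\omega\ge\int_u^v\omega$. If $v<u$, then $\int_0^u(1-h)\ge u-v$, and likewise $\int_0^u(1-h)\omega\ge\int_v^u\omega$. This proves the claim. By \eqref{eq:test}, its counterpart for $1-\sigma$, and Tonelli's theorem,
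\[
E\,\phi(p(x),\hat g(x))\le E\,\Psi\big(\sigma(\tilde f_{x,\cdot})\big)\le(1+5\eta)\,E\,\Psi(f_{x,\cdot})=(1+5\eta)\,E\,\phi(p(x),g(x)).
\]
Integrating over $x$ gives $E\,\ell(p,\hat g)\le(1+5\eta)E\,\ell(p,g)$.

It remains to turn $\hat g$ into a density $g'$ with $\ell(p,g')\le\kappa_\ell\,\ell(p,\hat g)$. For $\ell_2^2$, project onto the closed convex set of densities in $L^2(\mu)$; if $\hat g\notin L^2(\mu)$, its loss is infinite and any density will do. For the other losses, let $z=\int\hat g$ and $g'=\hat g/z$, and use any fixed density if $z\in\{0,\infty\}$. The required inequality is immediate in these two cases. Otherwise
\[
D(p,g')=D(p,\hat g)-(z-1-\log z)\le D(p,\hat g),\qquad\ell_1(\hat g,g')=|z-1|\le\ell_1(p,\hat g).
\]
Finally, if $\vartheta\in[0,\pi/2]$ is the angle between $\sqrt p$ and $\sqrt{\hat g}$ in $L^2(\mu)$, then $H^2(p,g')=2-2\cos\vartheta\le2\sin^2\vartheta\le2H^2(p,\hat g)$.
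\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:agg}]
For $D$ we use the progressive mixture \cite{YB}. Let $G=\sum_s\pi(s)g_s^{\otimes n}$. Jensen's inequality gives $\log G\ge\sum_s\nu(s)\log g_s^{\otimes n}-D(\nu,\pi)$, so
\[
D(\bar p^{\otimes n},G)\le n\sum_s\nu(s)D(\bar p,g_s)+D(\nu,\pi).
\]
Let $g$ be the average of the $n$ successive predictive densities of $G$. The chain rule and convexity give $E\,D(\bar p,g)\le D(\bar p^{\otimes n},G)/n$, as required.

For $H^2$ we use the test statistic of \cite{BB} and a posterior in the manner of \cite{baraud}. Put
\[
\psi_{s,s'}=\frac{\sqrt{g_{s'}}-\sqrt{g_s}}{\sqrt{g_{s'}}+\sqrt{g_s}}\in[-1,1],\qquad
U(s,s')=\frac1{12}\sum_{i=1}^n\psi_{s,s'}(X_i),\qquad d_s=\frac{n}{144}H^2(\bar p,g_s),
\]
with $0/0=0$. Fix $s$ and $s'$. Write $\psi=\psi_{s,s'}$, $x=H^2(\bar p,g_s)$, $y=H^2(\bar p,g_{s'})$, $u=(\sqrt{g_s}+\sqrt{g_{s'}})/2$ and $v=\sqrt{\bar p}-u$. Then $\psi u=(\sqrt{g_{s'}}-\sqrt{g_s})/2$. With norms in $L^2(\mu)$, we obtain
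\[
\int\psi u^2=0,\qquad2\int\psi uv=\frac{x-y}2,\qquad\|v\|^2\le\frac{(\sqrt x+\sqrt y)^2}4\le x+\frac y3.
\]
Expanding $\bar p=(u+v)^2$ gives $\bar p\psi\le\frac32x-\frac16y$. The parallelogram law gives $\bar p[\psi^2]\le2\|\psi u\|^2+2\|v\|^2=x+y$. Since $e^z\le1+z+z^2$ for $|z|\le1$, it follows that
\begin{equation}\label{eq:mgf}
E\,e^{U(s,s')}\le e^{19d_s-d_{s'}}.
\end{equation}

Define
\[
\Phi(s)=\log\sum_{s'}\pi(s')e^{U(s,s')},\qquad\hat\nu(s)\propto\pi(s)e^{-\Phi(s)},\qquad g=\sum_s\hat\nu(s)g_s.
\]
We use the variational formula $\log\pi[e^F]=\max_{\nu'}\{\nu'F-D(\nu',\pi)\}$. By \eqref{eq:mgf} and Jensen's inequality, $E\,\Phi(s)\le19d_s$. For the same reasons, for each $s'$,
\[
E\Big[\sum_s\hat\nu(s)\big(U(s',s)+d_s\big)-D(\hat\nu,\pi)\Big]\le\log E\sum_s\pi(s)e^{U(s',s)+d_s}\le19d_{s'}.
\]
Average this over $s'\sim\nu$ and use $U(s',s)=-U(s,s')$. We obtain
\begin{align*}
E\,\hat\nu d&\le19\,\nu d+E\Big[\sum_{s,s'}\hat\nu(s)\nu(s')U(s,s')+D(\hat\nu,\pi)\Big]\\
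&\overset{(a)}{\le}19\,\nu d+E\big[\hat\nu\Phi+D(\hat\nu,\pi)\big]+D(\nu,\pi)\\
&\overset{(b)}{\le}19\,\nu d+E\,\nu\Phi+2D(\nu,\pi)\ \le\ 38\,\nu d+2D(\nu,\pi).
\end{align*}
Here $(a)$ is the variational formula for $\Phi(s)$, and $(b)$ holds because $\hat\nu$ minimizes $\nu'\Phi+D(\nu',\pi)$ over $\nu'$. Multiplying by $144/n$ and using the convexity of $H^2$ proves the lemma.
\end{IEEEproof}

\end{document}
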